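\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ue}{u^{\eps}}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\TT}{\mathsf T}
\newcommand{\ud}{\underline d}
\newcommand{\od}{\overline d}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
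\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{Michaelis-Menten kinetics with diffusion:\\ derivation from small enzyme mass alone\\ and the sharp threshold for uniqueness of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mass action reaction-diffusion system of an enzyme reaction when the ratio $\eps$ of total enzyme to total substrate is small. Tang and Tran derived a Michaelis-Menten cross-diffusion system in the limit $\eps\to0$. Their convergence is strong, on bounded time intervals, if the data are sufficiently regular and the enzyme and the complex diffuse at nearby rates. We remove these restrictions. In every dimension $N$, for all positive diffusion coefficients, and knowing only the total masses of the data, we show that after any positive delay the solution stays within $O(\eps)$ of a classical solution of the reduced system, uniformly in space and for all time. This order is optimal. We then determine when the limit is fixed by the initial data. It is always so for $N=1$, and for $N\ge2$ if the initial enzyme lies in $L^{N/2}$. The exponent is sharp: for suitable coefficients, uncountably many limits issue from a point mass if $N=2$, and from some datum in $L^p$ if $1\le p<N/2$.
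\end{abstract}
\textbf{\textit{Key words---}} Enzyme reactions; Michaelis-Menten kinetics; Cross-diffusion; Measure data; Uniform-in-time error estimates; Non-uniqueness

\tableofcontents

\section{Introduction}
\subsection{Problem setting}
An enzyme $E$ converts a substrate $S$ into a product $P$ through an intermediate complex $C$,
\[
E+S\xrightleftharpoons[l_1]{k_1}C\xrightleftharpoons[l_2]{k_2}E+P,\qquad k_1,l_1,k_2>0,\quad l_2\ge0 .
\]
Let the four species diffuse in a smooth bounded domain $\Omega\subset\R^N$, $N\ge1$, and let $\eps$ be the ratio between the total amounts of enzyme and substrate. As in \cite{FLWW18,TT23}, we measure the concentrations of $E$ and $C$ and all diffusion rates in units of $\eps$, and time in units of $1/\eps$. The concentrations $\ue=(\ue_1,\dots,\ue_4)$ of $S,E,C,P$ then obey
\begin{equation}\label{full}
\left\{\begin{aligned}
\pa_t\ue_1-d_1^\eps\Delta\ue_1&=-k_1\ue_1\ue_2+l_1\ue_3,\\
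\pa_t\ue_2-d_2^\eps\Delta\ue_2&=-\eps^{-1}\big((k_1\ue_1+l_2\ue_4)\ue_2-(k_2+l_1)\ue_3\big),\\
\pa_t\ue_3-d_3^\eps\Delta\ue_3&=+\eps^{-1}\big((k_1\ue_1+l_2\ue_4)\ue_2-(k_2+l_1)\ue_3\big),\\
\pa_t\ue_4-d_4^\eps\Delta\ue_4&=-l_2\ue_2\ue_4+k_2\ue_3,
\end{aligned}\right.
\end{equation}
with homogeneous Neumann conditions and non-negative initial data $\ue_0$. Put $B=k_2+l_1$ and define the following functions of $(u_1,u_4)\in[0,\infty)^2$:
\[
A=k_1u_1+l_2u_4,\qquad \theta=\frac{A}{A+B},\qquad \mu=d_2+(d_3-d_2)\theta,\qquad F=\frac{k_1k_2u_1-l_1l_2u_4}{A+B}.
\]
The last three are bounded and Lipschitz. A superscript $\eps$ means that they are evaluated along $\ue$. We also write
\[
v^\eps=\ue_2+\ue_3,\qquad \bu^\eps=(\ue_1,v^\eps,\ue_4),\qquad \M^\eps=\ue_3-\theta^\eps v^\eps .
\]
The fast reaction drives the solution towards the critical manifold $\M^\eps=0$. On this manifold $\bu=(u_1,v,u_4)$ formally solves the Michaelis-Menten (MM) system
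\begin{equation}\label{red}
\pa_tu_1-d_1\Delta u_1=-Fv,\qquad \pa_tv=\Delta(\mu v),\qquad \pa_tu_4-d_4\Delta u_4=Fv,
\end{equation}
again with Neumann conditions. It is a cross-diffusion system when $d_2\ne d_3$.

Since $\eps$ is a ratio of total amounts, its smallness says nothing about how the enzyme is distributed. Our only hypothesis is therefore that, for some constant $M\ge1$,
\begin{equation}\label{H}\tag{H}
0<\eps\le1,\qquad \frac1M\le d_j^\eps\le M,\qquad \frac1M\le\int_\Omega(\ue_{20}+\ue_{30})\le M,\qquad \int_\Omega(\ue_{10}+\ue_{40})\le M .
\end{equation}
The data may depend on $\eps$, oscillate, or concentrate to Dirac masses. We ask whether \eqref{H} suffices to justify \eqref{red}, and whether the limit of the data determines the limit of the solutions.

\subsection{State of the art}
Without diffusion the reduction is classical; see \cite{SS89}, and \cite{ESW23} for error bounds. With diffusion, reduced systems were computed formally in \cite{KKKPZ07,FLWW18}. The first convergence proof, and the work closest to ours, is by Tang and Tran \cite{TT23}. They take data independent of $\eps$ and a finite time horizon. For data in $W^{2,q}\times(L^q)^2\times W^{2,q}$, with $q>\max\{N,2\}$ large enough, they obtain strong convergence and $\M^\eps=O(\eps^{1/2})$ in $L^2$, provided $d_2$ and $d_3$ are equal or sufficiently close \cite[Theorems 1.1 and 1.3]{TT23}. A milder closeness condition, void for $N\le2$, gives the order $\eps^{1/6}$ in a weaker norm. For arbitrary coefficients and $L^2$ data, enzyme and complex converge weakly along subsequences, and $\M^\eps\to0$ in distributions \cite[Theorems 1.5 and 1.6]{TT23}. Uniqueness of the limit is proved there for $d_2=d_3$. The gap between these integrability assumptions and smallness of the mass is pointed out in \cite[Remark 1.2]{TT23}. For fixed $\eps$, large time behaviour is studied in \cite{Eli16,BET21}.

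Other fast reaction limits leading to cross-diffusion are treated in \cite{DT15,STT23,DKSTT25}. For the triangular Shigesada-Kawasaki-Teramoto system, Bouton \cite{Bou26} obtains convergence rates without smallness of the cross-diffusion, for smooth data, finite times and $N\le4$. He uses the H\"older estimate of Bouton, Desvillettes and Dietert \cite{BDD25} for time-integrated densities, an approach that goes back to \cite{CGV19,FMT20}.

That an unstable self-similar solution can cause non-uniqueness is an idea of Jia and \v Sver\'ak \cite{JS15}. It has been carried out for the forced Navier-Stokes equations \cite{ABC22a,ABC22b}, for semilinear heat equations \cite{GHLL25} and for the Keller-Segel system \cite{LP26}. A different kind of non-uniqueness, related to the mixing of segregated species, occurs in degenerate cross-diffusion systems with drift \cite{CJSY26,EP26}.

\subsection{Main results and key ideas}
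Solutions are understood as in Definition \ref{def}. In particular, solutions of \eqref{red} are classical for $t>0$.

\begin{theorem}[Derivation from small enzyme mass alone]\label{thm1}
Let $N\ge1$, and let $\ue$ solve \eqref{full} under \eqref{H}. For each $\tau>0$ there is a constant $C$, depending only on $\tau$, $M$, $\Omega$ and the rate constants, with the following properties.
\begin{itemize}
\item[(a)] $\|\ue\|_{L^\infty(\Omega\times(\tau,\infty))}\le C$ and $\|\M^\eps\|_{L^\infty(\Omega\times(\tau,\infty))}\le C\eps$.
\item[(b)] System \eqref{red} with $d_j=d_j^\eps$ has a unique solution $\bu$ issued from $\bu^\eps(\tau/2)$ at time $\tau/2$, and
\[
\|\bu^\eps-\bu\|_{L^\infty(\Omega\times(\tau,\infty))}\le C\eps .
\]
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] Suppose that $d_j^\eps\to d_j$ and that $\bu^\eps(0)\rightharpoonup\bu_0$ as measures on $\overline\Omega$ when $\eps\to0$. Then, along a subsequence,
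\[
\ue\to\big(u_1,(1-\theta)v,\theta v,u_4\big)\quad\text{in }L^1(Q_T)\text{ and in }L^\infty(\Omega\times(\tau,\infty))\quad\text{for all }T,\tau>0,
\]
where $(u_1,v,u_4)$ solves \eqref{red} with datum $\bu_0$. Conversely, every solution of \eqref{red} is such a limit.
\end{itemize}
\end{theorem}

\begin{remark}
The order $\eps$ is optimal in both (a) and (b). Indeed,
\[
\int_\Omega(A^\eps+B)\M^\eps=-\eps\frac{d}{dt}\int_\Omega\ue_3,\qquad
\int_\Omega(\ue_1+\ue_4-u_1-u_4)(t)=\eps\int_\Omega\big(\ue_3(\tau/2)-\ue_3(t)\big).
\]
So neither error is $o(\eps)$ if the limit of $\int_\Omega\ue_3$ is not constant on $(\tau,\infty)$. This is the case, for instance, for constant positive data and $l_2=0$.
\end{remark}

The proof starts by comparing the equation of $v^\eps$ with one slower and one faster heat equation. This gives a differential inequality for the heat potential of $v^\eps$, and from it a H\"older bound for $\ue_1,\ue_4$ that involves only the masses. It is a short variant, suited to measures, of the estimates in \cite{CGV19,FMT20,BDD25}. We then freeze the coefficient $A^\eps$ in the equations of $\ue_2,\ue_3$. The frozen system has kernel bounds that are uniform in $\eps$ for any $d_2,d_3$, and they need no lower bound on $A^\eps$.

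\begin{theorem}[Uniqueness of the limit]\label{thm2}
There is $\delta_0>0$, depending only on $\Omega$ and the coefficients of \eqref{red}, with the following property. If $\bu_0=(u_{10},v_0,u_{40})$ consists of finite non-negative measures, $v_0\ne0$, and
\begin{equation}\label{small}
\limsup_{s\to0}\,s\,\|e^{s\Delta}v_0\|_{L^\infty(\Omega)}<\delta_0,
\end{equation}
then \eqref{red} has exactly one solution with datum $\bu_0$. Hence the whole family converges in Theorem \ref{thm1}(c). Condition \eqref{small} holds for every $v_0$ if $N=1$, for every $v_0$ without atoms if $N=2$, and for every $v_0\in L^{N/2}(\Omega)$ if $N\ge3$.
\end{theorem}

The key point is that, under \eqref{small}, multiplication by $v$ is a small perturbation of the heat operator in $L^2$. No continuity of $\mu$ is needed for this.

For the data of \cite[Theorems 1.1, 1.3 and 1.5]{TT23} we can also control the initial layer. The conclusions obtained there for $d_2=d_3$ then hold for all diffusion coefficients.

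\begin{theorem}[Convergence up to the initial time]\label{thm3}
Assume \eqref{H} and $d_j^\eps\to d_j$. Let the data be independent of $\eps$, with $u_{10},u_{40}$ Lipschitz and $u_{20},u_{30}\in L^q(\Omega)$, where $\max\{N,2\}<q<\infty$. Then, for every $T>0$, the whole family $\ue$ converges in $L^\infty(Q_\infty)\times L^q(Q_T)^2\times L^\infty(Q_\infty)$, and $\|\M^\eps\|_{L^2(Q_T)}\le C(T)\eps^{1/2}$.
\end{theorem}

One might hope to drop \eqref{small} altogether. Our last result shows that this is impossible, and that $N/2$ is the exact threshold among Lebesgue exponents.

\begin{theorem}[Non-uniqueness below the threshold]\label{thm4}
For each $N\ge2$ there are positive constants $k_1,k_2,l_1,l_2,d_1,\dots,d_4$ such that, in every smooth bounded domain $\Omega\subset\R^N$, system \eqref{red} has uncountably many solutions with the same datum $\bu_0$. The datum can be chosen as follows.
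\begin{itemize}
\item[(a)] If $N=2$, then $u_{10},u_{40}$ are positive constants and $v_0$ is a point mass.
\item[(b)] If $N\ge3$ and $1\le p<N/2$ is given, then $u_{10},u_{40}\in L^\infty(\Omega)$ and $v_0\in L^p(\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
Each of these solutions is a limit of solutions of \eqref{full}. By interlacing two such families we see that the subsequence in Theorem \ref{thm1}(c) cannot be avoided. These families have $\eps$-dependent data, and we do not claim that convergence can fail for a fixed datum. Our example has $l_2>0$; we do not know whether non-uniqueness occurs for $l_2=0$.
\end{remark}

The mechanism is of the type found by Mullins and Sekerka \cite{MS63} in crystal growth. A large point mass of enzyme in the plane spreads behind a thin circular front, at which the substrate is consumed. If the substrate diffuses quickly, a bulge of the front collects more of it and leaves more product behind. The product binds the enzyme. If the complex is more mobile than the free enzyme, the bulge then advances further. We prove that this feedback produces an unstable eigenvalue. For $N\ge3$ we extend the planar solution trivially and thicken its singular set into a cusp, which brings the datum into $L^p$. Exact solutions are obtained from approximate ones of high order, as in the method of Grenier \cite{Gre00}.

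Figure \ref{fig} collects the results. Each column inherits the positive statements on its left.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Assumption}& \eqref{H} only& also \eqref{small}& data of Theorem \ref{thm3}\\
\hline
convergence of $\ue$& $L^1(Q_T)$; $L^\infty$ for $t\ge\tau$& whole family& $L^\infty\times(L^q)^2\times L^\infty$ up to $t=0$\\
\hline
critical manifold& $O(\eps)$ in $L^\infty$ for $t\ge\tau$& same& $O(\eps^{1/2})$ in $L^2(Q_T)$\\
\hline
limit fixed by $\bu_0$& may fail if $N\ge2$& yes& yes\\
\hline
\end{tabular}
\caption{The MM limit for arbitrary diffusion coefficients.}\label{fig}
\end{figure}

\medskip
\textbf{Notation.} We write $Q_T=\Omega\times(0,T)$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. On $\Omega$, the Laplacian always carries the Neumann condition. By $[\,\cdot\,]_\alpha$ we denote the H\"older seminorm for the distance $|x-x'|+|t-t'|^{1/2}$. Positive constants $C,c$ may change from line to line and never depend on $\eps$.

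\medskip
\textbf{Organisation of the paper.} Section \ref{s2} contains the bounds that are uniform in $\eps$. Section \ref{s3}, which is used only for Theorem \ref{thm4}, constructs the unstable self-similar solution. The four theorems are proved in Section \ref{s4}.

\section{Uniform estimates}\label{s2}
In this section we assume \eqref{H} and drop the superscript $\eps$.

\subsection{Preliminaries}
\begin{definition}\label{def}
(a) A solution of \eqref{full} is a non-negative $u\in C([0,\infty);L^1(\Omega))^4$ such that $Au_2\in L^1(Q_T)$ for all $T$ and Duhamel's formula holds for each equation.

(b) Let $\bu_0$ be a triple of finite non-negative measures on $\overline\Omega$ with $v_0\neq0$. A solution of \eqref{red} with datum $\bu_0$ is a non-negative $\bu\in C^{2,1}(\overline\Omega\times(0,\infty))^3$ that satisfies the equations and the boundary conditions, and such that $\bu(t)\rightharpoonup\bu_0$ as $t\to0$.
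\end{definition}

For smooth data, \eqref{full} has a global classical solution \cite[Theorem 2.2]{TT23}. Every solution conserves $\int v$ and $\int(u_1+u_4+\eps u_3)$, so all masses stay below $2M$. With $P=d_2u_2+d_3u_3$, system \eqref{full} gives
\begin{equation}\label{pert}
\begin{gathered}
\pa_tu_1-d_1\Delta u_1=-Fv+(k_1u_1+l_1)\M,\qquad \pa_tu_4-d_4\Delta u_4=Fv+(l_2u_4+k_2)\M,\\
\pa_tv=\Delta P,\qquad P=\mu v+(d_3-d_2)\M .
\end{gathered}
\end{equation}
For solutions of \eqref{red} we put $P=\mu v$. In both cases $M^{-1}v\le P\le Mv$.

Let $K_s(x,y)$ be the kernel of $e^{s\Delta}$, and let $g_s(x,y)=s^{-N/2}e^{-c|x-y|^2/s}$, where $c$ may decrease from one formula to the next. For $s$ in a bounded interval,
\begin{equation}\label{gauss}
K_s+\sqrt s\,|\na_xK_s|+s|\pa_sK_s|\le Cg_s,\qquad \pa_sK_s\ge-\frac CsK_s .
\end{equation}
The Gaussian bounds for $K_s$ and $\pa_sK_s$ are in \cite[Chapter 6]{Ouh05}. The other two follow from the Li-Yau inequality $|\na_xK_s|^2/K_s^2-C_1\pa_sK_s/K_s\le C_2(1+1/s)$, which Wang \cite{Wan97} proved without convexity of the boundary. In particular,
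\begin{equation}\label{harn}
K_s\le C(\Lambda)K_{s'}\qquad\text{for }s\le s'\le\Lambda s .
\end{equation}
We also use the standard Schauder and $L^p$ estimates for scalar equations \cite{LSU88}.

\subsection{The heat potential of the enzyme}
Put $\ud=1/(2M)$ and $\od=2M$, and define
\[
w(t)=\int_0^te^{\ud(t-s)\Delta}(P-\ud v)(s)\,ds,\qquad I_t(\sigma)=\int_0^\sigma e^{\od s\Delta}v(t-s)\,ds .
\]

\begin{lemma}\label{pot}
There are $C,\alpha>0$, depending only on $\Omega$ and the bounds for the $d_j$, such that every solution of \eqref{full} or \eqref{red} satisfies
\begin{gather}
v(t)=e^{\ud t\Delta}v_0+\Delta w(t),\qquad 0\le w(t)\le Ct\,e^{\od t\Delta}v_0\qquad(0<t\le1),\label{w}\\
I_t(\sigma)\le C(\sigma/\sigma_0)^\alpha\,\sigma_0\,e^{\od\sigma_0\Delta}v(t-\sigma_0)\qquad(0<\sigma\le\sigma_0\le\min\{t,1\}).\label{I}
\end{gather}
\end{lemma}

\begin{proof}
Let $\tilde w(t)=\int_0^te^{\od(t-s)\Delta}(\od v-P)(s)\,ds$. Then $w\ge0$ and $\tilde w(t)\ge MI_t(t)$. Testing $\pa_tv=\Delta P$ with the eigenfunctions of $\Delta$, we find
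\[
v=e^{\ud t\Delta}v_0+\Delta w=e^{\od t\Delta}v_0-\Delta\tilde w .
\]
Therefore
\[
w(t)+\tilde w(t)=\int_{\ud t}^{\od t}e^{s\Delta}v_0\,ds,
\]
because both sides have the same Laplacian and the same integral. By \eqref{harn} the right hand side is at most $Cte^{\od t\Delta}v_0$. This proves \eqref{w}. The same argument on the interval $(t-\sigma,t)$ gives
\[
I_t(\sigma)\le C\sigma e^{\od\sigma\Delta}v(t-\sigma)=C\sigma I_t'(\sigma).
\]
Hence $\sigma^{-1/C}I_t(\sigma)$ is non-decreasing, and \eqref{I} follows with $\alpha=1/C$.
\end{proof}

We call a function \emph{uniformly bounded} if, for each $\tau>0$, its supremum norm on $\overline\Omega\times[\tau,\infty)$ is controlled by $\tau$, $M$, $\Omega$ and the rate constants. \emph{Uniformly H\"older} has the analogous meaning, with an exponent depending on the same quantities.

\begin{lemma}\label{holder}
Every solution of \eqref{full} is smooth for $t>0$, and $u_1,u_4$ are uniformly H\"older.
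\end{lemma}

\begin{proof}
Let $j\in\{1,4\}$. The reaction term of $u_j$ is at most $Cv$. With $\sigma=\min\{t,1\}$, \eqref{harn} and \eqref{I} give
\begin{equation}\label{ub}
u_j(t)\le e^{d_j\sigma\Delta}u_j(t-\sigma)+C\sigma e^{\od\sigma\Delta}v(t-\sigma)\le C\sigma^{-N/2}.
\end{equation}
For $t\ge\tau$ the pair $(u_2,u_3)$ thus solves a linear system with bounded coefficients. So it is locally bounded, and $u$ is smooth by parabolic regularity.

For $t\ge\tau$ the modulus of the reaction term of $u_j$ is now at most $Cv$. By \eqref{I},
\[
u_j(t)=e^{d_j(t-t_0)\Delta}u_j(t_0)+O\big((t-t_0)^\alpha\big)\qquad(\tau\le t_0<t\le t_0+1).
\]
Take two points $(x,t)$, $(x',t')$ with $2\tau\le t\le t'$ at small parabolic distance $\rho$, and choose $t_0=t-\rho$. By \eqref{gauss} the first term changes by $O(\rho^{1/2})$ between the two points. The remainders are $O(\rho^\alpha)$.
\end{proof}

\subsection{The fast system with frozen coefficients}
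Let $D=\operatorname{diag}(d_2,d_3)$ and $\be=(-1,1)^\top$. For a constant $a\ge0$, let $\Gamma_a(t)$ be the solution operator of
\[
\pa_tZ=D\Delta Z+\eps^{-1}(aZ_2-BZ_3)\be,\qquad Z=(Z_2,Z_3)^\top .
\]

\begin{lemma}\label{frozen}
Let $0\le a\le a_*$ and $0<t\le1$. The kernels of $\Gamma_a(t)$ and $\eps^{-1}\Gamma_a(t)\be$ are bounded by $Cg_t$ and $Ct^{-1}g_t$, respectively. In the operator norm of $L^\infty(\Omega)$,
\[
\sqrt t\,\|\na\Gamma_a(t)\|+t\|\pa_t\Gamma_a(t)\|+\|\pa_a\Gamma_a(t)\|\le C(a_*).
\]
\end{lemma}

\begin{proof}
We use the classical representation as a random evolution \cite{GH69}. Let $\xi_t$ be the Markov chain on $\{2,3\}$ that jumps from $2$ to $3$ at rate $a/\eps$ and back at rate $B/\eps$. Put $S_t=\int_0^td_{\xi_s}ds\in[t/M,Mt]$. The Feynman-Kac formula, applied on each eigenspace of $\Delta$, gives
\[
\Gamma_a(t)_{ij}=\mathbb E\big[\mathbf 1_{\{\xi_t=i\}}\,e^{S_t\Delta}\,\big|\,\xi_0=j\big].
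\]
The bounds for $\Gamma_a$ and $\na\Gamma_a$ now follow from \eqref{gauss}.

The chain can be realised by redrawing its state from the law $(B,a)/(a+B)$ whenever a Poisson clock of rate $(a+B)/\eps$ rings. Use the same clock and the same draws for both initial states. The two chains agree after the first ring $\sigma$, and their values of $S_t$ differ by at most $M\sigma$. Splitting according to whether $\sigma>t$, we see that each entry of $\eps^{-1}\Gamma_a(t)\be$ has the form
\begin{equation}\label{coupling}
\int e^{s\Delta}\,\pi_0(ds)+\int\Delta e^{s\Delta}\,\pi_1(ds),\qquad |\pi_0|\le2\eps^{-1}e^{-Bt/\eps}\le C/t,\qquad |\pi_1|\le M/B .
\end{equation}
Here $\pi_0,\pi_1$ are signed measures on $[t/M,Mt]$, and $|\cdot|$ is the total variation. This gives the second kernel bound. The bound for $\pa_t\Gamma_a$ follows from $\pa_t\Gamma_aZ=\Gamma_aD\Delta Z+\eps^{-1}\Gamma_a\be\,(aZ_2-BZ_3)$. Finally,
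\[
\pa_a\Gamma_a(t)Z=\int_0^t\eps^{-1}\Gamma_a(t-s)\be\,(\Gamma_a(s)Z)_2\,ds .
\]
In this product the heat semigroup runs for a total time at least $t/M$. By \eqref{coupling} the integrand has norm at most $C(\eps^{-1}e^{-B(t-s)/\eps}+t^{-1})\|Z\|_\infty$, and the integral is bounded.
\end{proof}

Suppose that $Z$ is smooth and solves, with Neumann conditions,
\begin{equation}\label{lin}
\pa_tZ=D\Delta Z+\eps^{-1}(AZ_2-BZ_3+f)\be .
\end{equation}
Fix $(x,t)$ and $0<h\le1$, and apply Duhamel's formula with $a=A(x,t)$. On the constant function $\be$, the operator $\Gamma_a(s)$ acts as multiplication by $e^{-(a+B)s/\eps}$. Lemma \ref{frozen} therefore yields
\begin{equation}\label{voc}
\begin{gathered}
Z(x,t)=\big[\Gamma_a(h)Z(t-h)\big](x)+\frac{1-e^{-(a+B)h/\eps}}{a+B}f(x,t)\be+\mathsf R,\\
|\mathsf R|\le C\int_0^hs^{\alpha/2-1}\int_\Omega g_s(x,y)\big([A]_\alpha|Z(y,t-s)|+[f]_\alpha\big)\,dy\,ds,
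\end{gathered}
\end{equation}
for $0<\alpha\le1$, where the seminorms are taken on $\Omega\times(t-h,t)$.

\subsection{Uniform-in-\texorpdfstring{$\eps$}{epsilon} bounds}
\begin{proposition}\label{reg}
For every $k\ge0$, the functions $\pa_t^ku$ and $\eps^{-1}\pa_t^k\M$ are uniformly bounded. The functions $u_1,P,u_4$, their time derivatives, and their spatial derivatives up to order two are uniformly H\"older.
\end{proposition}

\begin{proof}
We use the following absorption argument. Suppose that $X\ge0$ is continuous on $[\tau,\infty)$ and that
\begin{equation}\label{absorb}
X(t)\le Ch^{-n}+Ch^{\alpha/2}\max_{[t-h,t]}X\qquad\text{for }0<h\le\min\{1,t-\tau\}.
\end{equation}
Let $\omega(t)=\min\{t-\tau,h_0\}$ and $Y=\max_{[\tau,T]}\omega^nX$. Taking $h=\omega(t)/2$ gives $Y\le2^nC(1+h_0^{\alpha/2}Y)$. For small $h_0$, it follows that $Y$ is bounded independently of $T$.

\step{Step 1: boundedness.} The pair $Z=(u_2,u_3)$ solves \eqref{lin} with $f=0$, and $A$ is uniformly H\"older by Lemma \ref{holder}. By \eqref{voc} and the mass bound, $X=\|Z\|_\infty$ satisfies \eqref{absorb} with $n=N/2$. So $Z$ is uniformly bounded.

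\step{Step 2: H\"older continuity.} Let $Z$ be any uniformly bounded solution of \eqref{lin} with $f$ uniformly H\"older. Apply \eqref{voc} at two points at parabolic distance $\rho$, starting from the common time $t-\rho$, where $t$ is the smaller of the two times. The remainders are $O(\rho^{\alpha/2})$. In the explicit terms, $x$ changes by at most $\rho$, $h\ge\rho$ changes by at most $\rho^2$, and $a$ and $f$ change by $O(\rho^\alpha)$. The factor in front of $f$ has derivative $O(1/h)$ in $h$ and $O(1)$ in $a$. With Lemma \ref{frozen}, these terms change by $O(\rho^{1/2}+\rho^\alpha)$. So $Z$ is uniformly H\"older.

\step{Step 3: time derivatives.} Let $k\ge1$ and assume that $\pa_t^iu$ is uniformly H\"older for $i<k$. Schauder estimates bound $\pa_t^{k-1}u_1$ and $\pa_t^{k-1}u_4$ in $C^{2+\alpha,1+\alpha/2}$ for some $\alpha>0$. Hence $Z=\pa_t^k(u_2,u_3)$ solves \eqref{lin} with the uniformly H\"older source
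\[
f=\sum_{i=1}^k\binom ki\pa_t^iA\,\pa_t^{k-i}u_2 .
\]
Average \eqref{voc} over lengths $h'\in(h/2,h)$, and integrate the first term by parts in $h'$. Since $\|\pa_t\Gamma_a(h')\|\le C/h$ and $\pa_t^{k-1}u$ is bounded, this term is $O(1/h)$. So \eqref{absorb} holds with $n=1$. Thus $Z$ is uniformly bounded, and uniformly H\"older by Step 2. This closes the induction. Elliptic Schauder estimates for $\Delta\pa_t^kP=\pa_t^{k+1}v$ then bound every $\pa_t^kP(t)$ in $C^{2+\alpha}(\overline\Omega)$.

\step{Step 4: the critical manifold.} The function $z=u_3-\theta P/\mu=d_2\M/\mu$ satisfies the Neumann condition and
\[
\pa_tz-d_3\Delta z+\eps^{-1}\Big(B+\frac{d_3}{d_2}A\Big)z=-(\pa_t-d_3\Delta)\frac{\theta P}{\mu}.
\]
By Step 3, $z$ and the right hand side are uniformly bounded together with all their time derivatives. The maximum principle gives $\|z(t)\|_\infty\le Ce^{-B(t-\tau)/\eps}+C\eps$, which is $O(\eps)$ for $t\ge2\tau$. Differentiating the equation in $t$ and arguing by induction, we get the same bound for $\pa_t^kz$.
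\end{proof}

\section{An unstable self-similar solution}\label{s3}
Fix $N\ge2$. Let $m$ be a large integer, let $\ell\ge2$, and put
\begin{equation}\label{par}
\begin{gathered}
L=m^3,\qquad\eta=\frac{4N+2}{m},\\
k_1=l_1=1,\quad k_2=\ell^2,\quad l_2=\ell,\qquad d_1=L,\quad d_2=d_4=1,\quad d_3=1+\eta\ell .
\end{gathered}
\end{equation}
Then
\[
F=\frac{u_1-u_4/\ell}{1+u_4/\ell+(1+u_1)/\ell^2},\qquad \mu=1+\eta\,\frac{u_4+u_1/\ell}{1+u_4/\ell+(1+u_1)/\ell^2}.
\]
We also admit $\ell=\infty$, for which $F=u_1$ and $\mu=1+\eta u_4$. We find the instability for $\ell=\infty$ and large $m$, and then return to finite $\ell$.

\subsection{Planar profiles}
We look for solutions of \eqref{red} in $\R^2$ of the form $(a(s),V(s)/t,b(s))$, where $s=|x|^2/(4t)$. With $P=\mu V$ and $r=F(a,b)V$, it suffices that
\begin{equation}\label{prof}
P'=-P/\mu,\qquad L(sa')'+sa'=r,\qquad (sb')'+sb'=-r .
\end{equation}
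For solutions that are regular at $s=0$, the last two equations read
\begin{equation}\label{profint}
sa'(s)=\frac1L\int_0^se^{(\sigma-s)/L}r(\sigma)\,d\sigma,\qquad sb'(s)=-\int_0^se^{\sigma-s}r(\sigma)\,d\sigma .
\end{equation}
The function $\Theta(s)=\int_0^\infty e^{-\sigma}(s+\sigma)^{-1}d\sigma$ is decreasing and satisfies $(1+s)^{-1}<\Theta(s)<\min\{s^{-1},s^{-1/2}\}$. We prescribe
\begin{equation}\label{profbc}
P(0)=L^2e^L,\qquad a(\infty)=a_\infty:=\Theta(1)\in(\tfrac12,1),\qquad b(\infty)=1 .
\end{equation}
The corresponding initial datum is $(a_\infty,4\pi P(0)\delta_{x=0},1)$. We regard $\overline U=(a,V,b)$ as a function of $y\in\R^2$, with $s=|y|^2/4$, and put $U_\infty=(a_\infty,0,1)$.

\begin{lemma}\label{exist}
Fix $m$. For $2\le\ell<\infty$, problem \eqref{prof}, \eqref{profbc} has a smooth non-negative solution $\overline U$. All derivatives of $\overline U-U_\infty$ are $O(e^{-c|y|^2})$, uniformly in $\ell$. Along a sequence $\ell\to\infty$ these profiles converge uniformly, with all derivatives, to a profile for $\ell=\infty$. The limit satisfies $a'\ge0$, $a(0)>0$ and $b\ge1$.
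\end{lemma}

\begin{proof}
Evaluate $F$ and $\mu$ at the projection of $(a,b)$ onto the rectangle $[0,a_\infty]\times[0,\ell a_\infty]$. Then $|F|\le1$ and $1\le\mu\le1+\eta\ell$. Given $(a,b)\in C([0,\infty])^2$, compute $P$ from \eqref{prof}, and then a new pair from \eqref{profint} and \eqref{profbc}. Since $|r|\le P(0)e^{-s/(1+\eta\ell)}$, this map is continuous and has relatively compact range. By Schauder's theorem it has a fixed point. We have $r\le0$ where $a<0$ or $b>\ell a_\infty$, and $r\ge0$ where $a>a_\infty$ or $b<0$. By the maximum principle the fixed point takes its values in the rectangle.

Since $V\le P(0)$ and $\int_0^\infty V=P(0)$, we have $|b-1|\le\int_0^\infty V\Theta\le3P(0)$. So $\mu$ is bounded independently of $\ell$. Smoothness, uniform decay and compactness now follow by differentiating \eqref{profint} and the equation of $P$. In the limit $r=aV\ge0$, so $a'\ge0\ge b'$. If $a(0)=0$, then \eqref{profint} and Gronwall's lemma would give $a\equiv0$.
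\end{proof}

For each $m$ we fix such a limit profile. Until the end of Subsection \ref{ssinst}, $\ell=\infty$ and constants are independent of $m$. Define the position $s_0$ of the front by $P(s_0)=L^2$, and put $\xi=s-s_0$.

\begin{lemma}\label{shape}
For large $m$ we have $1\le b\le4$, $|b'|\le C$, $L\le s_0\le(1+4\eta)L$, and
\begin{equation}\label{shapeb}
0\le La'\le C\min\{1,e^{\xi/2}\},\qquad V(a+a')\le CLe^{-|\xi|/2}.
\end{equation}
Every sequence $m\to\infty$ has a subsequence along which $L^{-2}V\to e^{-\xi}$ and $La\to\mathsf a$, locally uniformly in $\xi$. Here $\mathsf a'$ is bounded, $\mathsf a''=e^{-\xi}\mathsf a$, and $\int_\R e^{-\xi}\mathsf a\,d\xi=1$.
\end{lemma}

\begin{proof}
Integration of \eqref{profint} gives
\begin{equation}\label{moments}
a_\infty-a(0)=\frac1L\int_0^\infty r(s)\Theta(s/L)\,ds,\qquad b(0)-1=\int_0^\infty r(s)\Theta(s)\,ds .
\end{equation}
Hence $\int r/(s+L)\le a_\infty$ and $b\le1+L$. So $\mu\le L$, and $V\ge Le^{L/4}$ for $s\le3L/4$. The function $e^{ks}$ is a supersolution of the linear equation of $a$ wherever
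\begin{equation}\label{super}
V\ge L(k^2s+k)+ks .
\end{equation}
With $k=8$ we obtain $a\le e^{8(s-3L/4)}$ for $s\le3L/4$, and so $r\le L^2e^{-L}$ for $s\le L/2$. For $s\ge L/2$ we have $\Theta(s)\le3/(s+L)$. Thus $b(0)\le1+3a_\infty+o(1)\le4$, and $1\le\mu\le1+4\eta$.

The bounds for $s_0$ follow from $\int_0^{s_0}\mu^{-1}=L$. They imply the following inequality, which we use several times:
\begin{equation}\label{elem}
(1+s)^{-1}\le CL^{-1}e^{|\xi|/8}\qquad(s\ge0).
\end{equation}
Moreover, $L^{-2}P$ lies between $e^{-\xi}$ and $e^{-3\xi/4}$.

By \eqref{profint}, $Lsa'\le\int_0^sr\le s+L$, so $La'\le2$ for $\xi\ge0$. Also $a(s_0)\int_{s_0}^{s_0+1}V\le CL$. Hence $La\le C(1+\xi_+)$. Condition \eqref{super} holds with $k=3$ for $\xi\le-C$, so $La\le Ce^{3\xi}$ for $\xi\le0$. There $r\le CLe^{2\xi}$, and \eqref{profint} gives $a'\le Ce^{2\xi}/(1+s)\le CL^{-1}e^{3\xi/2}$. This proves \eqref{shapeb}. In the same way $|b'|\le CL(1+s)^{-1}e^{-|\xi|/2}\le C$.

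These bounds allow us to pass to the limit in the equation of $La$, divided by $L$. By dominated convergence in \eqref{moments}, where the part $s\le L/2$ is negligible, $a_\infty=\Theta(1)\int e^{-\xi}\mathsf a$.
\end{proof}

\subsection{An unstable eigenvalue}\label{ssinst}
Let $\vartheta$ be the polar angle. We seek a solution of the linearised system of the form
\[
t^\lambda\big(\hat a(s),\ V(s)\psi(s)/t,\ \hat b(s)\big)\cos m\vartheta .
\]
Put $\Delta_m=\pa_ss\pa_s-m^2/(4s)$ and $H_d=\lambda-s\pa_s-d\,\Delta_m$. Writing the perturbation of $v$ as $\eta\Delta(t^\lambda W\cos m\vartheta)$, we see that it suffices to solve
\begin{equation}\label{eig}
H_L\hat a=-\rho,\quad \rho=V(\hat a+a\psi),\qquad H_1\hat b=\rho,\qquad H_\mu W=V\hat b,\qquad \psi=\eta\,\frac{\Delta_mW}{V}.
\end{equation}

\begin{proposition}\label{inst}
For large $m$ there is $\lambda\in(N-1,N+1)$ for which \eqref{eig} has a bounded solution with $\psi\not\equiv0$. The function $(\hat a,V\psi,\hat b)\cos m\vartheta$ is smooth on $\R^2$, and it has Gaussian decay together with its derivatives.
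\end{proposition}

\begin{proof}
Let $\lambda\in[N-1,N+1]$. All norms in this proof are taken on $(0,\infty)$. For each of the operators $H_L+V$, $H_1$, $H_\mu$, the function $s^\lambda+s^{-1}$ is a supersolution that blows up at both ends. So the comparison principle holds for bounded functions. Constants are barriers, so a bounded continuous source gives a unique bounded solution. For $H_1$ and $H_\mu$ the function $e^{-s/8}$ is also a barrier, and sources that are $O(e^{-s/8})$ give solutions with the same decay.

Starting from $\psi\in C_b(0,\infty)$, we solve the first three equations of \eqref{eig} in turn. The last one then becomes a fixed point problem. In Steps 1--3 we take $\|\psi\|_\infty\le1$.

\step{Step 1: the substrate.} Differentiating the equation of $a$, we find
\[
(H_L+V)a'=-V'a+\frac{r-La'}{s}+\Big(\lambda+\frac{Lm^2}{4s}\Big)a'\ \ge\ -V'a=\frac{1+\eta b'}{\mu}Va\ \ge\ \frac12Va .
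\]
By comparison and \eqref{shapeb},
\begin{equation}\label{rho}
|\hat a|\le2a',\qquad|\rho|\le CLe^{-|\xi|/2}.
\end{equation}

\step{Step 2: the net production.} Put $\kappa(\psi)=\int_0^\infty\rho\,ds$. Let $\phi=(s/s_0)^{-m/2}\chi$, where the cut-off $\chi$ vanishes for $s\le s_0/2$ and equals one for $s\ge s_0/2+1$. Then
\[
\int\rho\phi=\int\hat a\,\big(L\Delta_m\phi-(s\phi)'-\lambda\phi\big).
\]
Since $\Delta_ms^{-m/2}=0$, the region where $\chi=1$ contributes at most $Cm\int|\hat a|\phi\le C$. The transition region contributes $O(L^C2^me^{-L/4})$. By Taylor's formula,
\[
\Big|\phi-1+\frac{m\xi}{2s_0}\Big|\le C\frac{m^2}{L^2}e^{|\xi|/4}\qquad(s>0).
\]
Together with \eqref{rho} and $\eta m=4N+2$, this gives
\begin{equation}\label{kappa}
\eta\kappa(\psi)=\frac{2N+1}{s_0}\int\xi\rho\,ds+O(\eta)=O(1).
\end{equation}

Suppose that, as $m\to\infty$, $\psi$ converges locally uniformly in $\xi$ to a constant $\psi_\infty$. Along a subsequence, $L\hat a$ converges to a bounded solution of $f''=e^{-\xi}(f+\psi_\infty\mathsf a)$ on $\R$. One such solution is $-\psi_\infty\mathsf a'$. There is no other: the square of the difference of two solutions is convex and bounded, so the difference is constant, and hence zero. Therefore $\rho/L\to-\psi_\infty(e^{-\xi}\mathsf a)'$. By \eqref{kappa}, dominated convergence and Lemma \ref{shape},
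\begin{equation}\label{kappalim}
\eta\kappa(\psi)\longrightarrow(2N+1)\psi_\infty .
\end{equation}

\step{Step 3: the product.} We have
\begin{equation}\label{H1}
H_1f=\Big(\lambda+1+\frac{m^2}{4s}\Big)f-\big(s(f+f')\big)' .
\end{equation}
If $f=O(e^{-s/8})$, the flux $s(f+f')$ tends to zero along suitable sequences $s\to0$ and $s\to\infty$. Integrating \eqref{H1} for non-negative sources, we see that $H_1^{-1}$ does not increase the $L^1$ norm of sources that are $O(e^{-s/8})$. By comparison it does not increase the $L^\infty$ norm either.

Fix a smooth $\omega=\omega(\xi)\ge0$, supported in $[-1,1]$ and of integral one. Let $G=H_1^{-1}\omega\ge0$. By \eqref{H1}, $\|G\|_1\le1$ and $|s(G+G')|\le1$. The maximum of $G$ is attained in the support of $\omega$, and $G'=0$ there. So $\|G\|_\infty\le C/L$.

Next put $R(s)=\int_s^\infty(\rho-\kappa\omega)=-\int_0^s(\rho-\kappa\omega)$ and $f(s)=\int_0^se^{\sigma-s}R(\sigma)\sigma^{-1}d\sigma$. By \eqref{rho} and \eqref{elem},
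\[
|R|\le CL\min\{s,1\}e^{-|\xi|/2},\qquad |f|\le C\min\{s,1\}e^{-|\xi|/4}.
\]
Since $s(f+f')=R$, \eqref{H1} and \eqref{elem} give $H_1f=\rho-\kappa\omega+O(e^{-|\xi|/8})$. Consequently
\begin{equation}\label{bhat}
\|\hat b-\kappa G\|_1+\|\hat b-\kappa G\|_\infty\le C .
\end{equation}

\step{Step 4: the enzyme.} For continuous $f\in L^1\cap L^\infty$, let $H_\mu W=Vf$ and define $\mathcal Tf=\Delta_mW/V$. With $Y=-sW'/P$,
\begin{equation}\label{Y}
Y'+\Big(\frac\lambda\mu+\frac{m^2}{4s}\Big)\frac WP=\frac f{\mu^2},\qquad W(s)=\int_s^\infty\frac{PY}{\sigma}\,d\sigma,\qquad \mathcal Tf=Y+\lambda\frac WP-\frac f\mu .
\end{equation}
Let $f\ge0$, so that $W\ge0$. Then $Y\to0$ along a sequence $s\to0$, and $Y\ge0$ along a sequence $s\to\infty$. By the first equation in \eqref{Y}, both $\|Y\|_\infty$ and $\int(\lambda/\mu+m^2/(4s))W/P$ are at most $\|f\|_1$. The second equation gives $W/P\le2\|f\|_1/s$. On $(0,1)$ the function $W/P(0)$ is integrable and Lipschitz in the variable $\log s$, with bounds $C\|f\|_1$; hence it is at most $C\|f\|_1$. Splitting a general $f$ into its positive and negative parts, we obtain
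\begin{equation}\label{Tb}
\|\mathcal Tf\|_\infty\le C(\|f\|_1+\|f\|_\infty).
\end{equation}

Now take $f=G$, fix $\lambda$, and let $m\to\infty$. The functions $\sigma\mapsto s_0G(s_0\sigma)$ are bounded in $L^1\cap L^\infty$. Since $m^2/s_0\to0$, every weak limit $G_\infty$ solves $\lambda G_\infty-\sigma G_\infty'=\delta_{\sigma=1}$. Being integrable, it equals $\sigma^\lambda\mathbf 1_{\{\sigma<1\}}$. By \eqref{Y}, the functions $Y(s_0\sigma)$ are bounded and locally equi-Lipschitz in $\sigma>0$, and $sW/P-Y\to0$ locally uniformly in $\sigma>0$. So every limit $Y_\infty$ is a bounded solution of $Y_\infty'+\lambda Y_\infty/\sigma=G_\infty$, and $Y_\infty=\sigma^{\lambda+1}/(2\lambda+1)$ for $\sigma\le1$. We conclude that
\begin{equation}\label{TG}
\mathcal TG\longrightarrow\frac1{2\lambda+1}\qquad\text{boundedly, and locally uniformly in }\xi .
\end{equation}

\step{Step 5: conclusion.} The last equation of \eqref{eig} reads
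\[
\psi=\eta\kappa(\psi)\,\mathcal TG+\mathcal K\psi,\qquad\mathcal K\psi:=\eta\,\mathcal T\big(\hat b-\kappa(\psi)G\big).
\]
By \eqref{bhat} and \eqref{Tb}, $\|\mathcal K\|\le C\eta$ on $C_b(0,\infty)$. Put $\psi_\lambda=\sum_{n\ge0}\mathcal K^n\mathcal TG$. This is a non-zero solution as soon as $\eta\kappa(\psi_\lambda)=1$. By \eqref{kappalim} and \eqref{TG},
\[
\eta\kappa(\psi_\lambda)\longrightarrow\frac{2N+1}{2\lambda+1}\qquad(m\to\infty).
\]
So for large $m$ this quantity is above one at $\lambda=N-1$ and below one at $\lambda=N+1$. For fixed $m$ it is continuous in $\lambda$. Indeed, if $\lambda$ converges and $\psi$ converges boundedly and pointwise, then $\hat a,\hat b,G,W$ converge in $C^1_{\rm loc}(0,\infty)$ by uniqueness of bounded solutions, and $\kappa$ converges by \eqref{rho}. Moreover the series for $\psi_\lambda$ converges uniformly in $\lambda$. The intermediate value theorem gives the required $\lambda$.

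After multiplication by $\cos m\vartheta$, the functions $\hat a,\hat b,W$ are bounded solutions of elliptic equations with bounded sources in $\R^2\setminus\{0\}$. The origin is a removable singularity, and elliptic regularity gives smoothness. The functions $\hat a$, $V\psi$, $\hat b$ decay exponentially in $s$, and by interior estimates so do their derivatives.
\end{proof}

\subsection{The linearised operator}
Let $\Pi=\operatorname{diag}(0,1,0)$, $\Phi(\bu)=(d_1u_1,\mu v,d_4u_4)$ and $\mathcal R(\bu)=(-Fv,0,Fv)$. System \eqref{red} reads $\cE(\bu)=0$, where
\[
\cE(\bu)=\pa_t\bu-\Delta\Phi(\bu)-\mathcal R(\bu).
\]
For $\bu=t^{-\Pi}U(y,t)$ with $y=x/\sqrt t$,
\[
t^{1+\Pi}\cE(\bu)=t\pa_tU-\cN(U),\qquad\cN(U)=\Delta\Phi(U)+\tfrac12y\cdot\na U+\Pi U+\mathcal R(U).
\]
A planar profile satisfies $\cN(\overline U)=0$. This remains true in $\R^N$ if $\overline U$ is regarded as a function of $y=(y',\zeta)\in\R^2\times\R^{N-2}$ that does not depend on $\zeta$. For $n\in\{2,N\}$, let $\cL_n$ be the linearisation of $\cN$ at $\overline U$ in $\R^n$:
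\[
\cL_nf=\Delta\big(\Phi'(\overline U)f\big)+\tfrac12y\cdot\na f+\big(\Pi+\mathcal R'(\overline U)\big)f .
\]
The only off-diagonal entries of $\Phi'(\overline U)$ are in the row of $v$. So interior estimates hold for $\cL_n$ on unit balls, with constants that grow polynomially in $|y|$. Also, $\Phi'(\overline U)$ becomes uniformly positive definite once the $v$-component is multiplied by a small constant; we use the corresponding scalar product.

Consider the weights $\omega_k=(1+\varsigma|y|^2/k)^k$ and $\omega_\infty=e^{\varsigma|y|^2}$. They satisfy $y\cdot\na\log\omega_k\ge\min\{\varsigma|y|^2,k\}$ and $|\na\log\omega_k|^2\le2\varsigma\,y\cdot\na\log\omega_k$. Integration by parts shows that, for $0<\varsigma<\varsigma_0$ with $\varsigma_0$ small, and for $1\le k\le\infty$,
\begin{equation}\label{garding}
-\re\int\cL_nf\cdot\bar f\,\omega_k\ \ge\ \int\Big(c|\na f|^2+\big(\tfrac18\min\{\varsigma|y|^2,k\}-C\big)|f|^2\Big)\omega_k .
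\end{equation}
Here $c$, $C$ and $\varsigma_0$ may depend on $m$, but not on $k$ or $\ell$. As in \cite{EK87} we work in $\mathbb H=L^2(\R^n,\omega_\infty dy)^3$. The form of $\cL_n$ is continuous on $\{f:(1+|y|)f,\na f\in\mathbb H\}$, which embeds compactly in $\mathbb H$. By \eqref{garding}, $\cL_n$ generates an analytic semigroup on $\mathbb H$ and has compact resolvent. In particular, the resolvent is meromorphic, and each right half-plane contains finitely many eigenvalues.

\begin{lemma}\label{spec}
One can fix $m$ and a finite $\ell$ such that $a,b$ are bounded away from zero, and $\cL_N\phi=\lambda\phi$ for some Schwartz function $\phi\ne0$ and some $\lambda\in\mathbb C$ with $\re\lambda>1$.
\end{lemma}

\begin{proof}
Fix $m$ as in Proposition \ref{inst}, and take $\varsigma_0$ so small that the eigenfunction found there lies in the form domain. For $\ell=\infty$, the operator $\cL_2$ then has an eigenvalue larger than $N-1$. Along the sequence of Lemma \ref{exist} the coefficients converge uniformly, so the compact resolvents converge in norm. Hence, for large finite $\ell$, there is an eigenvalue $\lambda_2$ of $\cL_2$ with $\re\lambda_2>N-1$, and $a,b$ have positive lower bounds.

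Put $\lambda=\lambda_2-(N-2)/2$. Integration in $\zeta$ maps $\mathbb H(\R^N)$ onto $\mathbb H(\R^2)$, and
\[
\int(\lambda-\cL_N)f\,d\zeta=(\lambda_2-\cL_2)\int f\,d\zeta .
\]
By the Fredholm alternative $\lambda_2-\cL_2$ is not surjective. So $\lambda-\cL_N$ is not surjective, and $\lambda$ is an eigenvalue. Its eigenfunctions are Schwartz functions by interior estimates.
\end{proof}

From now on $m$ and $\ell$ are fixed in this way. Let $\mathcal G$ be the space of smooth maps $g:\R^2\to\R^3$ with two properties. First, all derivatives of $g$ are $O(e^{-\varsigma|y|^2/2})$ for every $\varsigma<\varsigma_0$. Second, each derivative of the component $g_v$ is bounded by a polynomial times $V$. Derivatives of order zero are included. We decrease $\varsigma_0$ so that $\overline U-U_\infty\in\mathcal G$. For $\beta>0$, let $\mathcal A^\beta$ be the space of smooth maps $g:\R^N\times(0,\infty)\to\R^3$ such that, for every $k$, the family $t^{-\beta}(t\pa_t)^kg(\cdot,t)$, $t>0$, is bounded in the Schwartz space.

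\begin{lemma}\label{solve}
(a) Let $i\in\mathbb Z$, let $n\ge0$ be an integer, and let $g\in\mathcal G$. The equation $(t\pa_t-\cL_2)f=t^i(\log t)^ng$ has a solution which is a finite sum of terms $t^i(\log t)^kf_k$ with $f_k\in\mathcal G$.

(b) If $\beta>0$ is not the real part of an eigenvalue of $\cL_N$, then $t\pa_t-\cL_N$ maps $\mathcal A^\beta$ onto itself.
\end{lemma}

\begin{proof}
(a) Let $f$ be the residue at $\lambda'=i$ of $n!\,(\lambda'-i)^{-n-1}t^{\lambda'}(\lambda'-\cL_2)^{-1}g$. It solves the equation and has the stated form, with $f_k\in\mathbb H$ for every $\varsigma<\varsigma_0$. By descending induction on $k$, it suffices to show that such a coefficient, which we call $f$, lies in $\mathcal G$ whenever $(i-\cL_2)f\in\mathcal G$.

The Gaussian bounds follow from interior estimates. For the second property put $\varphi=(\Phi'(\overline U)f)_v/P$. Then $f_v/V-\varphi$ is bounded with all derivatives. Since $\na P=-\frac12yV$, the $v$-component of the equation becomes
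\[
i\varphi-\mu\Delta\varphi+\tfrac12y\cdot\na\varphi=h,
\]
where $h$ and its derivatives grow at most polynomially. The Gaussian decay of $f$ gives $\varphi=o(P^{-\sigma})$ for some $\sigma\in(0,1)$. The operator on the left maps $P^{-\sigma}$ to $\big(\sigma(1-\sigma)|y|^2/(4\mu)+O(1)\big)P^{-\sigma}$, and $|y|^k$ to $(i+k/2+o(1))|y|^k$. Take $k$ large. Outside a large disc we can compare $\pm\varphi$ with $C|y|^k+\delta P^{-\sigma}$ and let $\delta\to0$. So $\varphi$ grows at most polynomially, and by interior estimates so do its derivatives.

(b) By \eqref{garding} there is $0\le\chi\in C_c^\infty(\R^N)$ such that $\cL_N-\chi$ is dissipative in $L^2(\omega_k)$ for all large $k$. Its semigroup extends from $\mathbb H$ to a contraction semigroup on each of these spaces. For $g\in\mathcal A^\beta$ put
\[
f_1(t)=\int_0^\infty e^{\sigma(\cL_N-\chi)}g(e^{-\sigma}t)\,d\sigma .
\]
All functions $(t\pa_t)^nf_1$ are $O(t^\beta)$ in each of these spaces with $k<\infty$, and $(t\pa_t-\cL_N)f_1=g-\chi f_1$. The source $\chi f_1$ has compact support, so it is $O(t^\beta)$ in $\mathbb H$, as are its $t\pa_t$-derivatives. Split $\mathbb H$ into the spectral subspaces to the left and to the right of the line $\re\lambda'=\beta$; the second has finite dimension. Solve $(t\pa_t-\cL_N)f_2=\chi f_1$ by integrating from $t=0$ on the first subspace and from $t=\infty$ on the second. Then $f_2$ obeys the same bounds in $\mathbb H$ as its source. By interior estimates $f_1+f_2\in\mathcal A^\beta$.
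\end{proof}

\section{Proofs}\label{s4}
\subsection{Proof of Theorem \ref{thm1}}
Part (a) is contained in Proposition \ref{reg}. Below we use the uniqueness assertion of Theorem \ref{thm2}, whose proof relies only on Lemma \ref{pot}.

\begin{lemma}\label{comp}
In the setting of Theorem \ref{thm1}(c), a subsequence converges to the stated limit in $L^1(Q_T)$ and locally uniformly on $\overline\Omega\times(0,\infty)$. Every datum $\bu_0$ admits a solution of \eqref{red}. Every solution of \eqref{red} whose coefficients and masses satisfy \eqref{H} obeys the bounds of Proposition \ref{reg}.
\end{lemma}

\begin{proof}
By Proposition \ref{reg}, a subsequence of $(\ue_1,P^\eps,\ue_4)$ converges locally in $C^{2,1}$, and $\M^\eps\to0$. By \eqref{pert} the limit solves \eqref{red} for $t>0$. The mass bounds give convergence in $L^1(Q_T)$. Integrating the equation of $\ue_3$ shows that $\iint_{Q_t}A^\eps\ue_2\le C(t+\eps)$. Hence, for every eigenfunction $\varphi$ of $\Delta$,
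\begin{equation}\label{trace}
\Big|\int_\Omega\big(\bu^\eps(t)-\bu^\eps(0)\big)\varphi\Big|\le C(\varphi)(t+\eps).
\end{equation}
So the limit attains the datum $\bu_0$. Existence for a given $\bu_0$ follows by choosing smooth approximating data.

Let $\bu$ be any solution of \eqref{red}, and let $t_0>0$. Since $v(t_0)$ is bounded, $\bu(\cdot+t_0)$ is the only solution with datum $\bu(t_0)$. It is therefore a limit of solutions of \eqref{full} and inherits their bounds. Now let $t_0\to0$.
\end{proof}

Put $\kappa_1=k_1k_2$, $\kappa_4=l_1l_2$ and $q=v/(A+B)$, so that $Fv=q(\kappa_1u_1-\kappa_4u_4)$. In the rest of the paper, sums over $j$ run over $\{1,4\}$. If $0\le q\le C$ and $\int q\ge c$, then for all $f_1,f_4\in H^1(\Omega)$
\begin{equation}\label{poinc}
\sum_j\kappa_j\|f_j\|_2^2\le C\Big(\sum_j\kappa_j\|\na f_j\|_2^2+\int_\Omega q(\kappa_1f_1-\kappa_4f_4)^2+\Big|\int_\Omega(f_1+f_4)\Big|^2\Big).
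\end{equation}
Indeed, Poincar\'e's inequality reduces this to constant functions, for which it is clear, also when $\kappa_4=0$.

\begin{lemma}\label{decay}
Let $\bu$ solve \eqref{red}, with coefficients and masses as in \eqref{H}. Let $\bu^*$ be the constant state with $\kappa_1u_1^*=\kappa_4u_4^*$ and the same values of $\int v$ and $\int(u_1+u_4)$. Then $\|\bu(t)-\bu^*\|_\infty\le Ce^{-ct}$ for $t\ge1$.
\end{lemma}

\begin{proof}
Test the equation of $u_j$ with $\kappa_j(u_j-u_j^*)$ and add. By \eqref{poinc}, $\sum_j\kappa_j\|u_j-u_j^*\|_2^2$ decays exponentially. If $\kappa_4=0$, then $u_4$ solves a heat equation with an exponentially decaying source, so $\|u_4-u_4^*\|_2$ decays in this case too. Interpolation with the $C^2$ bounds gives decay in $C^1$, and so $\|\na\mu\|_\infty\le Ce^{-ct}$. Finally, test $\pa_tv=\dv(\mu\na v+v\na\mu)$ with $v-v^*$, use Poincar\'e's inequality, and interpolate again.
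\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
The solution $\bu$ exists by Lemma \ref{comp}, and it is unique by Theorem \ref{thm2}. Put $\hat u_j=\ue_j-u_j$ and $\hat v=v^\eps-v$, and let $W$ solve $\Delta W=\hat v$. Define $E=\sum_j\kappa_j\|\hat u_j\|_2^2$. Note that $\|A^\eps-A\|_2^2\le CE$, also when $l_2=0$.

By Lemma \ref{pot} and \eqref{ub}, $u_1,u_4$ are bounded and continuous up to $t=\tau/2$. The function $w$ of Lemma \ref{pot}, started at $\tau/2$, satisfies $\|\na w\|_2^2\le\|w\|_\infty\|\Delta w\|_1\to0$. Hence $E$ and $\|\na W\|_2$ tend to zero as $t\downarrow\tau/2$.

By \eqref{pert}, $\pa_t\hat v=\Delta\hat P$, where
\begin{equation}\label{Phat}
\hat P=\mu\hat v+(\mu^\eps-\mu)v^\eps+(d_3-d_2)\M^\eps .
\end{equation}
Testing with $-W$ and using part (a), we get
\[
\frac d{dt}\|\na W\|_2^2+c\|\hat v\|_2^2\le CE+C\eps^2 .
\]
Next,
\[
F^\eps v^\eps-Fv=q^\eps(\kappa_1\hat u_1-\kappa_4\hat u_4)+(\kappa_1u_1-\kappa_4u_4)(q^\eps-q).
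\]
Here $|q^\eps-q|\le C(|\hat v|+|A^\eps-A|)$, and $|\kappa_1u_1-\kappa_4u_4|\le Ce^{-ct}$ by Lemma \ref{decay}. The conservation laws give $\int(\hat u_1+\hat u_4)=O(\eps)$. Test the equation of $\hat u_j$ with $\kappa_j\hat u_j$, and apply \eqref{poinc} with $q^\eps$. This yields
\[
E'+cE\le C\eps^2+Ce^{-ct}\big(E+\sqrt E\,\|\hat v\|_2\big).
\]
For small $\delta>0$, the function $X=E+\delta\|\na W\|_2^2$ therefore satisfies
\[
X'+cX+c\|\hat v\|_2^2\le C\eps^2+Ce^{-ct}X .
\]
By Gronwall's lemma, $X(t)+\int_t^{t+1}\|\hat v\|_2^2\le C\eps^2$ for all $t\ge\tau/2$. If $\kappa_4=0$, then $\hat u_4$ has mean $O(\eps)$ and solves a heat equation whose source is $O(\eps)$ in $L^2(\Omega\times(t,t+1))$. So $\|\hat u_4\|_2\le C\eps$ in this case too.

For $t\ge3\tau/4$ both solutions obey the bounds of Proposition \ref{reg}. There \eqref{pert} and \eqref{Phat} give
\begin{align*}
|\pa_t\hat u_j-d_j\Delta\hat u_j|&\le C\big(|\hat P|+|\hat u_1|+|\hat u_4|+\eps\big),\\
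|\pa_t\hat P-\mu\Delta\hat P|&\le C\Big(|\hat P|+\sum_j\big(|\hat u_j|+|\pa_t\hat u_j|\big)+\eps\Big).
\end{align*}
Suppose that $(\hat u_1,\hat P,\hat u_4)$ is $O(\eps)$ in $L^p$ on a time window. The $L^p$ estimates, applied first to $\hat u_j$ and then to $\hat P$, show that it is $O(\eps)$ in $W^{2,1}_p$ on a slightly smaller window. We start from $p=2$ and use Sobolev embedding. After finitely many steps we reach $L^\infty$, uniformly in the position of the window.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(c)]
By part (b) and Lemma \ref{decay}, $\bu^\eps(t)$ is within $C(\eps+e^{-ct})$ of a constant state for $t\ge2$. This state is determined by the masses, and it converges to the state $\bu^*$ of the limit. Hence the convergence in Lemma \ref{comp} is uniform on $\overline\Omega\times[\tau,\infty)$.

Conversely, let $\bu$ solve \eqref{red}. We have seen that each shift $\bu(\cdot+t_0)$ is a limit of solutions of \eqref{full}. As $t_0\to0$, the shifts converge to $\bu$ uniformly for $t\ge\tau$, and their data converge weakly to $\bu_0$. A diagonal argument completes the proof.
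\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Existence was shown in Lemma \ref{comp}. By \eqref{gauss}, $s\,e^{s\Delta}v_0(x)\le Cs^{1-N/2}\int e^{-c|x-y|^2/s}dv_0(y)$. This tends to zero uniformly in $x$ if $N=1$, or if $N=2$ and $v_0$ has no atoms. For $N\ge3$ it is at most $C\|v_0\|_{N/2}$, and it tends to zero because bounded functions are dense in $L^{N/2}$. It remains to prove uniqueness.

Fix $t_1\le1$ such that $s\|e^{s\Delta}v_0\|_\infty\le\delta_0$ for $s\le\od t_1$. In this subsection $\|\cdot\|$ is the norm of $L^2(Q_{t_1})$. Let $\mathcal X$ be the space of $f\in W^{2,1}_2(Q_{t_1})$ that satisfy the Neumann condition and $f(0)=0$, with norm $\|f\|_{\mathcal X}=\|\pa_tf\|+\|\Delta f\|$. For measurable $d$ with values in $[M^{-1},M]$,
\begin{equation}\label{dual}
\|f/t\|+\|\na f/\sqrt t\|+\|\na^2f\|\le C\|f\|_{\mathcal X}\le C'\|\pa_tf-d\Delta f\| .
\end{equation}
The first inequality follows from Hardy's inequality, integration by parts and elliptic regularity. The second is the usual duality estimate, obtained by testing with $-\Delta f$; see \cite{Pie10}. The constants do not depend on $t_1$.

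\begin{lemma}\label{mult}
Every solution with datum $\bu_0$ satisfies $\|vf\|\le C\delta_0\|f\|_{\mathcal X}$ for $f\in\mathcal X$, with $C$ independent of $\bu_0$ and $t_1$. Moreover $\sup_{t\le t_1}\int_{t/2}^t\|v\|_2^2<\infty$.
\end{lemma}

\begin{proof}
Let $h=e^{\ud t\Delta}v_0$. By Lemma \ref{pot},
\begin{equation}\label{weq}
0\le w\le C\delta_0,\qquad 0\le h\le C\delta_0/t,\qquad \Delta w=v-h,\qquad\pa_tw-\mu\Delta w=(\mu-\ud)h .
\end{equation}
By density and Fatou's lemma, we may assume that $f$ is smooth and vanishes near $t=0$. Testing $-\Delta w\le h$ with $w\varphi^2$ gives
\[
\int_\Omega|\na w|^2\varphi^2\le C\delta_0^2\int_\Omega\big(|\na\varphi|^2+\varphi^2/t\big).
\]
We take $\varphi=\pa_if$ and use \eqref{dual} to get $\|\na w\cdot\na f\|\le C\delta_0\|f\|_{\mathcal X}$. Since
\[
(\pa_t-\mu\Delta)(wf)=w(\pa_t-\mu\Delta)f+(\mu-\ud)hf-2\mu\na w\cdot\na f,
\]
\eqref{dual} gives $\|wf\|_{\mathcal X}\le C\delta_0\|f\|_{\mathcal X}$. The first claim now follows from
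\[
vf=hf+\Delta(wf)-2\na w\cdot\na f-w\Delta f .
\]
For the second claim, $\|\na w\|_2^2\le\|w\|_\infty\|v-h\|_1$ and $t\|h\|_2^2$ are bounded. It then suffices to test the last equation of \eqref{weq} with $-\Delta w$ on $(t/2,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\bu,\tilde\bu$ be two solutions with datum $\bu_0$. Put $\hat u_j=u_j-\tilde u_j$ and $W=\int_0^t(\mu v-\tilde\mu\tilde v)\,ds$. Then $\Delta W=v-\tilde v$, and
\[
\pa_tW-\tilde\mu\Delta W=(\mu-\tilde\mu)v,\qquad |\pa_t\hat u_j-d_j\Delta\hat u_j|=|Fv-\tilde F\tilde v|\le C|\Delta W|+Cv(|\hat u_1|+|\hat u_4|).
\]
Let $\delta>0$. By the second claim of Lemma \ref{mult}, $t^\delta v$ and $t^\delta\tilde v$ lie in $L^2(Q_{t_1})$, and $\|W(t)\|_2+\|\hat u_j(t)\|_2=O(\sqrt t)$. Hence $t^\delta W$ and $t^\delta\hat u_j$ belong to $\mathcal X$. Put $X=\|t^\delta W\|_{\mathcal X}$ and $Y=\sum_j\|t^\delta\hat u_j\|_{\mathcal X}$. By \eqref{dual} and Lemma \ref{mult},
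\[
X\le C\delta X+C\delta_0Y,\qquad Y\le C\delta Y+CX+C\delta_0Y,
\]
where $C$ depends only on $\Omega$ and the coefficients. For small $\delta$ and $\delta_0$ we get $X=Y=0$. So the solutions agree up to time $t_1$. The argument can be restarted at any positive time, since $v$ is bounded there. Hence they agree for all time.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
\begin{proof}
We drop the superscript $\eps$ and put $\beta=N/(2q)<1/2$. By the first inequality in \eqref{ub}, $u_1,u_4$ are bounded on $Q_\infty$. For $t_1\le1$ let
\[
X(t_1)=\sup_{t\le t_1}\big(\|v(t)\|_q+t^\beta\|v(t)\|_\infty\big).
\]
For fixed $\eps$, the pair $(u_2,u_3)$ solves a linear system with bounded coefficients. So $X$ is finite and continuous, and $X(0+)\le C$.

The reaction terms of $u_1,u_4$ are $O(Xt^{-\beta})$. Duhamel's formula and \eqref{gauss} give $[u_1]_1+[u_4]_1\le C(1+X)$ on $Q_{t_1}$. Now \eqref{voc} with $h=t$, $\alpha=1$ and $f=0$ yields
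\[
X\le C+C\sqrt{t_1}\,(1+X)X .
\]
By continuity, $X(t_1)\le C$ for some $t_1>0$ independent of $\eps$. Hence $\|v\|_{L^q(Q_\tau)}\le C\tau^{1/q}$ and $\|u_j-u_{j0}\|_{L^\infty(Q_\tau)}\le C\sqrt\tau$ for $j=1,4$ and $\tau\le t_1$. Together with Theorems \ref{thm1}(c) and \ref{thm2}, this proves the convergence.

For the rate we use the energy of \cite{DT15,TT23}, with an extra term that compensates for the possible vanishing of $A$:
\[
\mathcal H=\frac12\int_\Omega\big(Au_2^2+Bu_3^2+\delta v^2\big).
\]
For small $\delta>0$ we have $d_3B|\na u_3|^2+\delta\na v\cdot\na P\ge c(|\na u_2|^2+|\na u_3|^2)$. Since $Au_2-Bu_3=-(A+B)\M$, it follows that
\[
\mathcal H'+\frac{B^2}{\eps}\|\M\|_2^2\le C\int_\Omega u_2^2\big(|\pa_tA|+|\na A|^2\big)\le C\|v\|_\infty\|\pa_tA\|_2+C .
\]
Both $\|v\|_\infty$ and $\|\pa_tA\|_2$ are bounded in $L^2(0,T)$, the latter by $L^2$ regularity for the heat equation. Integration in time completes the proof.
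\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
\begin{proof}
We take the coefficients \eqref{par}, the profile $\overline U$ and the eigenpair $(\lambda,\phi)$ from Lemma \ref{spec}, with $\phi$ real if $\lambda$ is real. We may assume that $0\in\Omega$. Write $x=(x',z)\in\R^2\times\R^{N-2}$. If $N\ge3$, choose $\gamma\in(0,1)$ with
\begin{equation}\label{gamma}
(2+2\gamma)(p-1)<N-2,\qquad\text{and put}\qquad\TT=t+|z|^{2+2\gamma}.
\end{equation}
If $N=2$ there is no variable $z$. In that case we put $\TT=t$, $\gamma=1/2$ and $U^\sharp=\overline U$, and we skip Steps 1 and 2. Since $|\na\TT|^2\le16|z|^{2\gamma}\TT$, for every $K$ we have
\begin{equation}\label{gradT}
K|\na\TT|^2/\TT^2\le1/\TT+C(K)\qquad\text{in }\Omega .
\end{equation}
The same holds for $\TT+\delta$, uniformly in $\delta>0$.

\step{Step 1: the cusp.} To leading order, each cross-section $z=\text{const}$ will carry the planar solution at time $\TT$. We set $\bu^{\rm out}=\TT^{-\Pi}U(x'/\sqrt\TT,\TT,z)$, and denote the first argument of $U$ by $y'$. Then
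\begin{equation}\label{outer}
\TT^{1+\Pi}\cE(\bu^{\rm out})=\TT\pa_\TT U-\cN(U)-\TT\sum_i\mathcal D_i^2\Phi(U),
\end{equation}
where $\cN$ acts in $y'\in\R^2$ and
\[
\mathcal D_i=\pa_{z_i}+\frac{\pa_{z_i}|z|^{2+2\gamma}}{\TT}\Big(\TT\pa_\TT-\tfrac12y'\cdot\na_{y'}-\Pi\Big).
\]
A \emph{term of order} $j\ge1$ is an expression $\TT^{j-k}(\log\TT)^nh(z)g(y')$. Here $k\ge1$ and $n\ge0$ are integers, $g\in\mathcal G$, and $h$ is smooth for $z\ne0$ and homogeneous of degree $(2+2\gamma)k-2j$.

The operator $\TT\mathcal D_i^2$ raises the order by one, and it maps $\Phi(\overline U)$ to a sum of terms of order one. In the Taylor expansions of $\Phi$ and $\mathcal R$ at $\overline U$, orders add. These expansions preserve $\mathcal G$, because the $v$-component of $\Phi$ is linear in $v$ and that of $\mathcal R$ is zero. So, by Lemma \ref{solve}(a), we can recursively find finite sums $U_j$ of terms of order $j$ such that the formal series $\overline U+\sum_{j\ge1}U_j$ makes \eqref{outer} vanish.

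We work in the region $|z|^{2+2\gamma}\le\TT\le2|z|^2$, $|z|\le r_0$, with $r_0$ small. Put $X=\TT/|z|^2\ge|z|^{2\gamma}$. We write $f=\mathcal O(\varrho)$ if every Schwartz seminorm in $y'$ of $f$, and of its iterated derivatives under $\TT\pa_\TT$ and $|z|\pa_{z_i}$, is $O(\varrho)$. A term of order $j$ is $\mathcal O(|z|^{2\gamma}|\log|z||^nX^{j-1})$, hence $\mathcal O(|z|^\gamma X^{j-1})$. Borel summation in $X$ gives a function $U$ such that
\begin{equation}\label{borel}
U-\overline U-\sum_{1\le j\le J}U_j=\mathcal O(|z|^\gamma X^J)\qquad\text{for all }J\ge0 .
\end{equation}
For small $r_0$ the first and last components of $U$ are bounded away from zero. By Taylor's formula, \eqref{outer} is $\mathcal O(|z|^\gamma X^J)$ for every $J$.

At $t=0$ we have $X=|z|^{2\gamma}$. By \eqref{borel} and the definition of $\mathcal G$, for each $J$ there is $k$ such that
\[
U_v\ge V(y')\big(1-C|z|^\gamma(1+|y'|)^k\big)-C|z|^{2\gamma J}.
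\]
The first term can be negative only where $1+|y'|\ge c|z|^{-\gamma/k}$, and there $V$ is smaller than any power of $|z|$. Hence the negative part of $v^{\rm out}$ satisfies
\begin{equation}\label{neg0}
v^{\rm out}_-(x,0)=O(|z|^J)\qquad\text{for every }J .
\end{equation}

\step{Step 2: matching with the planar solution.} From now on $y=(y',\zeta)=x/\sqrt t$. Let $\chi=\chi(\zeta)$ be smooth, zero for $|\zeta|^2\le1$ and one for $|\zeta|^2\ge2$. Put
\[
U^\sharp=\chi\,t^\Pi\bu^{\rm out}+(1-\chi)\overline U(y').
\]
Let $\Sigma=\{|\zeta|\le2t^{-\gamma/8}\}$. On $\Sigma$ we have $\TT/t=1+O(t^{\gamma/2})$ and $|z|^\gamma=O(t^{\gamma/4})$, and $X\le C|\zeta|^{-2}$. So, on $\Sigma$ and for every $k$,
\[
U^\sharp-\overline U=O\big(t^{\gamma/4}(1+|y'|)^{-k}\big),\qquad t\pa_tU^\sharp-\cN(U^\sharp)=O\big(t^{\gamma/4}(1+|y|)^{-k}\big).
\]
The same bounds hold for all derivatives under $\pa_y$ and $t\pa_t$. Where $|\zeta|\ge t^{-\gamma/8}$, we have $X=|\zeta|^{-2}+|z|^{2\gamma}\le2\TT^{\gamma/4}$. There $\cE(\bu^{\rm out})=O(\TT^J)$ for every $J$.

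\step{Step 3: corrections near the origin.} Let $\chi_1$ be a smooth cut-off in the variable $t^{\gamma/8}\zeta$, supported in $\Sigma$ and equal to one for $|\zeta|\le t^{-\gamma/8}$. If $N=2$, let $\chi_1=1$ and let $\Sigma$ be the whole space. Consider functions $U=U^\sharp+\chi_1f$, where $f$ is a finite sum of elements of spaces $\mathcal A^{\beta'}$ with $\beta'\ge\gamma/5$. We say that $U$ has \emph{accuracy} $\beta$ if, on $\Sigma$ and for small $t$, the residual $t\pa_tU-\cN(U)$ and all its derivatives are $O(t^\beta(1+|y|)^{-k})$ for every $k$. The function $U^\sharp$ has accuracy $\gamma/4$.

Suppose that $U$ has accuracy $\beta\ge\gamma/4$. Choose $\beta'\in(\beta-\gamma/20,\beta)$ to which Lemma \ref{solve}(b) applies. We obtain $f'\in\mathcal A^{\beta'}$ such that, for small $t$,
\[
(t\pa_t-\cL_N)f'=-\chi_1\big(t\pa_tU-\cN(U)\big).
\]
Then $U+\chi_1f'$ has accuracy $\beta'+\gamma/5\ge\beta+\gamma/10$. Indeed, $U$ and $U+\chi_1f'$ differ from $\overline U$ by $O(t^{\gamma/5})$ on $\Sigma$, which controls the linearisation error. The errors due to $\chi_1$ are supported in $|\zeta|\ge t^{-\gamma/8}$, where rapid decay in $y$ gives any power of $t$.

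Fix a large $J$. By iteration we reach an accuracy larger than both $J+2$ and $\re\lambda+1$. For $\sigma\in[0,1]$ we then add $\sigma\chi_1\re(t^\lambda\phi)$. The sum has accuracy $\re\lambda+\gamma/5$. We iterate again until the accuracy exceeds $J+2$, and call the result $U^\sigma$. Locally uniformly in $y$,
\begin{equation}\label{sep}
U^\sigma-U^{\sigma'}=(\sigma-\sigma')\re(t^\lambda\phi)+O(t^{\re\lambda+\gamma/10}).
\end{equation}

Take $\chi_0\in C_c^\infty(\Omega\cap\{|z|<r_0\})$ with $0\le\chi_0\le1$ and $\chi_0=1$ near the origin. Define
\[
\bu^\sigma=U_\infty+\chi_0\big(t^{-\Pi}U^\sigma-U_\infty\big).
\]
Where $\chi_0\ne1$, either $|z|$ or $|x'|$ is bounded below. In the first case $\TT$ is bounded below. In the second case $t^{-\Pi}U^\sigma-U_\infty$ and its derivatives are smaller than any power of $\TT$. So, on $Q_{t_1}$ with $t_1$ small,
\begin{equation}\label{app}
u_1^\sigma,\,u_4^\sigma>0,\qquad|v^\sigma|\le C_0\TT^{-1}\big(1+|x'|/\sqrt\TT\big)^{-3},\qquad|\cE(\bu^\sigma)|\le C\TT^J .
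\end{equation}
Here $t_1$ and $C$ may depend on $J$ and $\sigma$, but $C_0$ does not.

As $t\to0$, $\bu^\sigma(t)$ converges to a limit $(u_{10},\tilde v_0,u_{40})$ that does not depend on $\sigma$ or $J$. If $N=2$, the convergence is weak and the limit is $(a_\infty,4\pi P(0)\delta_{x=0},1)$; moreover $\|v^\sigma_-(t)\|_1\to0$. If $N\ge3$, the convergence is uniform for $|z|\ge\delta$, for every $\delta>0$, and so holds in $L^1(\Omega)$ by \eqref{app}. In this case $u_{10},u_{40}$ are bounded, and \eqref{app} and \eqref{gamma} give
\[
\int_\Omega|\tilde v_0|^p\le C\int_{|z|<r_0}|z|^{-(2+2\gamma)(p-1)}dz<\infty .
\]
Our datum is $\bu_0=(u_{10},(\tilde v_0)_+,u_{40})$.

\step{Step 4: the sign of $v^\sigma$.} Kato's inequality gives $\pa_tv^\sigma_-\le\Delta(\mu^\sigma v^\sigma_-)+C\TT^J$, and $v^\sigma$ vanishes near $\pa\Omega$. Test with $\varphi=(\TT+\delta)^{-J}$. By \eqref{gradT} and $\Delta\TT\ge0$, we have $\pa_t\varphi+\mu^\sigma\Delta\varphi\le C\varphi$. By \eqref{neg0} and Step 3, $\lim_{t\to0}\int v^\sigma_-\varphi$ is bounded independently of $\delta$. Gronwall's lemma and the limit $\delta\to0$ yield
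\begin{equation}\label{neg}
\sup_{t\le t_1}\int_\Omega v^\sigma_-\,\TT^{-J}\le C .
\end{equation}

\step{Step 5: exact solutions.} For $0<t_*<t_1$, let $\bu$ be the solution of \eqref{red} issued from $(u_1^\sigma,v_+^\sigma,u_4^\sigma)(t_*)$ at time $t_*$. By Theorem \ref{thm3}, $v$ is square integrable up to $t_*$. Put $\hat u=(u_1-u_1^\sigma,u_4-u_4^\sigma)$, $\hat v=v-v^\sigma$, and
\[
W=\int_{t_*}^t(\mu v-\mu^\sigma v^\sigma)\,ds,\qquad h=v^\sigma_-(t_*)-\int_{t_*}^t\cE(\bu^\sigma)_v\,ds .
\]
Then $\hat v=\Delta W+h$ and $\pa_tW=\mu\hat v+(\mu-\mu^\sigma)v^\sigma$. By \eqref{app},
\begin{gather*}
\big|\mu^{-1}\pa_tW-\Delta W\big|\le|h|+C_1|\hat u|/\TT,\qquad |\hat v|\le C_1\big(|\pa_tW|+|\hat u|/\TT\big),\\
|\pa_t\hat u_j-d_j\Delta\hat u_j|\le C_1\big(|\pa_tW|+|\hat u|/\TT\big)+|\cE(\bu^\sigma)|,
\end{gather*}
where $C_1$ is independent of $J$ and $\sigma$. Test the equation of $W$ with $\TT^{-K}\pa_tW$, and that of $\hat u_j$ with $\TT^{-K-1}\hat u_j$. Put
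\[
E=\int_\Omega\big(|\na W|^2+|\hat u|^2/\TT\big)\TT^{-K}.
\]
The time derivatives of the weights contribute at least $\frac K2\int(|\na W|^2+|\hat u|^2/\TT)\TT^{-K-1}$ with the good sign. By Young's inequality and \eqref{gradT}, the other terms of this form have coefficients independent of $K$. So, if $K$ is large in terms of $C_1$ and the coefficients,
\[
E'+c\int_\Omega\hat v^2\,\TT^{-K}\le C(K)E+C\int_\Omega\big(h^2+|\cE(\bu^\sigma)|^2\big)\TT^{-K},\qquad E(t_*)=0 .
\]
We fix such a $K>2\re\lambda+N/2+1$, and only then choose $J=K+1$. By \eqref{app} and \eqref{neg}, the last integral is bounded uniformly in $t_*$. Hence
\begin{equation}\label{close}
\int_{t_*}^{t_1}\!\!\int_\Omega|\bu-\bu^\sigma|^2\,\TT^{-K}\le C\qquad\text{uniformly in }t_* .
\end{equation}

Let $t_*\to0$. By the bounds of Lemma \ref{comp}, and by \eqref{trace} with $\eps=0$, a subsequence converges to a global solution of \eqref{red} with datum $\bu_0$. It satisfies \eqref{close} with $t_*=0$.

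Suppose that two values $\sigma\ne\sigma'$ give the same solution. Then $|\bu^\sigma-\bu^{\sigma'}|^2\TT^{-K}$ is integrable near $t=0$. If $\lambda$ is not real, the real and imaginary parts of $\phi$ are linearly independent. So in all cases there is $R$ such that $\|\re(t^\lambda\phi)\|_{L^2(|y|<R)}\ge ct^{\re\lambda}$. For $|x|\le R\sqrt t$ and small $t$ we have $\TT\le2t$. By \eqref{sep},
\[
\int_\Omega|\bu^\sigma-\bu^{\sigma'}|^2\,\TT^{-K}dx\ge c\,t^{2\re\lambda+N/2-K},
\]
which is not integrable at $t=0$. Thus distinct values of $\sigma\in[0,1]$ give distinct solutions with the same datum.
\end{proof}

\end{document}
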